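\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\Item}[1]{\medskip\noindent{\em #1}\ }
\newcommand{\zero}{\mathbf{0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Near}{\mathrm{Near}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Meet}{\mathrm{Meet}}

\begin{document}

\title{On owner write under exclusive read}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nisan proved that, on total Boolean functions, a concurrent-read
exclusive-write PRAM loses only a constant factor in time if every cell
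is given a fixed writer. We show that this fails for {\em exclusive
read}, under both of the usual definitions of ownership. If a processor
owns one cell, the gap can be $O(\log\log n)$ against $\Omega(\log n)$.
If it owns arbitrarily many, the gap can be $O(\sqrt{\log n})$ against
$\Omega(\log n)$. The lower bounds allow randomisation and any number of
processors. The quadratic gap is the largest possible for algorithms
whose processors halt on reading an unwritten cell.
\end{abstract}

\section{Introduction}\label{intro-sec}

A parallel random access machine (PRAM) consists of processors that work
in lockstep and communicate through shared cells. There are two
classical ways of ruling out write conflicts. With {\em exclusive
write}, at most one processor writes a given cell at a given step, but
which one may depend on the input. With {\em owner write}, introduced by
Dymond and Ruzzo \cite{DR00}, the writer of each cell is fixed in
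advance. Combining these with concurrent or exclusive read gives the
models CREW, CROW, EREW, and EROW.

Nisan \cite{Nisan91} proved that, when the number of processors is not
restricted, CREW and CROW machines need the same time on every total
Boolean function, up to a constant factor. We ask whether the same holds
of EREW and EROW machines. The question has two forms. In \cite{DR00} a
processor may own any number of cells, and we reserve the name EROW for
this model. In the model for which Fich and Wigderson \cite{FW90} proved
their lower bound, a processor owns a single cell (see also the
discussion in \cite{BFS97}), and we write EROW$_1$. We answer both forms
in the negative.

The difficulty lies in the word `total'. If we are promised that at most
one of $n$ bits is $1$, then an EREW machine computes their disjunction
in constant time: whoever holds the $1$ writes it in a common cell. With
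owner write the output depends on a decision tree of depth $2^T$, so
$T\geq\log n$ steps are needed. Without a promise this algorithm is
illegal. A processor must then {\em learn} from the input that nobody
else will use a cell, and one might expect the owner of the cell to be
able to learn as much in the same time.

The following example shows what can go wrong. Suppose that each of many
sites $v$ stores a hash function $h_v$, and has already sent it to $K$
processors $(v,i)$, which we call its {\em tokens}. A token holds a
message and a {\em key} $(v',\nu)$, made of the name of another site and
a nonce, and it runs this program:
\[
\begin{array}{l}
\mbox{if } h_v(\nu)\neq i \mbox{ or } v'=v \mbox{ then halt;}\\
\mbox{write the message in the cell }(v,v',\nu);\quad
\mbox{read the cell }(v',v,\nu).
\end{array}
\]
Whatever the keys are, the cell $(v,v',\nu)$ can be written only by
$(v,h_v(\nu))$ and read only by $(v',h_{v'}(\nu))$. So two tokens with
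matching keys exchange their messages in constant time, with no promise
on the input. With owner write, the receiver needs to know who the
sender is, but it does not know $h_v$. It can wait $\log K$ steps while
the messages of the $K$ tokens are collected, or it can spend $K$ copies
of itself on trying them all. If each message determines the next key,
then $L$ exchanges should take about $L\log K$ steps instead of
$L+\log K$.

To turn this into a lower bound we must deal with algorithms that
prepare copies in advance, and with information conveyed by {\em not}
writing \cite{CDR86}. We compare runs with the run on the all-zero
input, give a deviation at time $t$ the weight $256^{-t}$, and prove
that the expected weight of the relevant deviations falls by a factor
$K^{\Omega(1)}$ at every exchange. Section \ref{machines-sec} defines
the machines, and section \ref{functions-sec} defines the two separating
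functions. Section \ref{results-sec} states the properties of EROW
machines that lead to the lower bounds, followed by a matching
simulation. The proofs are in the appendix.

\section{Definition of the machines}\label{machines-sec}

We use the ideal PRAM of \cite{CDR86,Nisan91}, which charges for
communication only. The number of processors, the number and size of the
cells, and the local computations are unrestricted.

\subsection{Machines}

The $n$ input bits are held in $n$ read-only {\em input cells}. The
other cells are initially empty. At each step $t=1,\ldots,T$, every
processor reads at most one cell, and then every processor writes at
most one cell. The {\em state} of a processor $p$ at time $t$ is the
sequence of values it has read in the steps $1,\ldots,t$. The write at
step $t$ and the cell read at step $t+1$ are arbitrary functions of $p$,
$t$, and this state. The output is a function of the state of processor
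$1$ at time $T$. Other customary conventions change the time by at most
a constant factor. For instance, a writable input cell can be replaced
by a read-only cell and a second cell that receives the writes, both
being read in turn.

\begin{definition}[models]
A machine is EREW if on no input do two processors read the same cell,
or write the same cell, at the same step. An EREW machine is:
\begin{enumerate}
\item EROW if every non-input cell $c$ has a fixed processor $\own(c)$
which alone may write it;
\item EROW$_1$ if it is EROW and no processor owns two cells;
\item strict if every non-input cell can be written at one fixed step
only, and a processor that reads an empty cell takes no further action.
\end{enumerate}
\end{definition}

A {\em randomised} machine is a probability distribution on $T$-step
machines of the given kind. It computes a function if it is correct with
probability at least $2/3$ on every input. Every Boolean function can be
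computed in $O(\log n)$ steps by an EROW$_1$ machine, which collects the
input along a binary tree.

\subsection{Points and cones}

Fix a deterministic $T$-step EROW machine, $T\geq1$, and a partition of
the input bits into {\em blocks}. We write $\zero$ for the all-zero
input and $\supp(z)$ for the set of blocks on which the input $z$ is not
zero. Inputs are added bitwise modulo $2$.

A {\em point} is a pair $(p,t)$ of a processor and a time
$0\leq t\leq T$. It is {\em active} on $z$ if its states on $z$ and on
$\zero$ differ. In that case all later points of $p$ are active too. The
{\em weight} of $(p,t)$ is $256^{-t}$, and $w(X)$ is the total weight of
a set $X$.

For an input cell $c$, put $\own(c)=c$, and call its content its state.
The {\em dependency graph} $D_z$ has the vertices $(o,t)$, where $o$ is
a processor or an input cell. For $t\geq1$ it has an edge from $(o,t)$
to $(o,t-1)$, and also one to $(\own(c),t-1)$ if $o$ reads $c$ at step
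$t$ on $z$. The {\em cone} $\Cone_z(o,t)$ is the set of blocks having an
input cell reachable from $(o,t)$ in $D_z$. It has at most $2^t$
elements.

\section{Two total functions}\label{functions-sec}

\subsection{Lists}

The function $\List_m$ follows a doubly linked list and checks the links
on the way. Its input has layers $0,\ldots,m$. A layer $i\geq1$ has a
block $(i,v)$ for each of the $M=2^m-1$ non-zero strings
$v\in\{0,1\}^m$. Layer $0$ has a single block $(0,v_0)$, where $v_0$ is
a fixed non-zero string. A block consists of two $m$-bit fields {\sf
pred} and {\sf succ} and a data bit.

The block $(i,v)$ is {\em followed} by $(i+1,v')$ if the field {\sf
succ} of the first is $v'$ and the field {\sf pred} of the second is
$v$. The value of $\List_m$ is the data bit of the block of layer $m$
reached in this way from $(0,v_0)$, and it is $0$ if there is none. The
input length satisfies $\log n=(1+o(1))m$.

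\subsection{Meetings}

The function $\Meet_L$ iterates the exchange of section \ref{intro-sec}.
Let
\[
a=3L,\qquad K=2^a,\qquad m=30L^2 .
\]
A {\em position} is an element of $\{0,1\}^m$, an {\em index} is an
element of $\{0,1\}^a$, a {\em nonce} is a pair
$\nu=(\nu_0,\nu_1)\in\{0,1\}^a\times\{0,1\}^m$, and a {\em key} is a
pair of a position and a nonce. A {\em hash function} is a map
$h(\nu)=\nu_0+H\nu_1+g$ over $\mathbb{F}_2$, given by an $a\times m$
matrix $H$ and a vector $g$. Every index has exactly $2^m$ preimages
under $h$. For uniform $H$, two distinct nonces collide with probability
at most $1/K$.

The input has a {\em header} block, holding a position, and one block
for each position $v$. The block $v$ holds a hash function $h_v$ and,
for each index $i$, a vector of $2L+1$ keys numbered $0,\ldots,2L$.
These are the {\em shares} of the {\em token} $(v,i)$. A block has
$b=2^{O(L)}$ bits, so $\log n=(30+o(1))L^2$.

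Initially every token is alive and holds its vector of shares. In round
$\ell=0,\ldots,2L-1$, two live tokens $(v,i)$ and $(v',i')$ with
$v\neq v'$ {\em meet} if, for some $\nu$, their current keys number
$\ell$ are $(v',\nu)$ and $(v,\nu)$, respectively, and $h_v(\nu)=i$ and
$h_{v'}(\nu)=i'$. A token meets at most one other. Two tokens that meet
both replace their vector by the sum of the two vectors, and a token
that meets none dies. Let $v$ be the position in the header. The value
of $\Meet_L$ is $1$ if the token $(v,0)$ survives all rounds and its key
number $2L$ then begins with $1$. Otherwise it is $0$.

\subsection{Random instances}\label{instances-sec}

We describe the distribution on which $\Meet_L$ is hard. A {\em tree} of
rank $0$ is a single {\em node}, its {\em hub}. A tree of rank $\ell+1$
is the disjoint union of $K+1$ trees of rank $\ell$, its {\em parts}.
One part is the {\em trunk}, whose hub is the hub of the whole tree, and
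the others are the {\em branches}, one for each index. The {\em
subtrees} of a tree are the tree itself and the subtrees of its parts.

Take $2^L$ trees $G_0,\ldots,G_{2^L-1}$ of rank $L$. Give every node $u$
a uniform position $\pos(u)$ and a uniform hash function $h_u$, all
independent. We identify a node with the block at its position. To {\em
link} a token $(u,i)$ to a node $u'$ at level $\ell$, draw $\nu$
uniformly from $h_u^{-1}(i)$. Then {\em prescribe} $(\pos(u'),\nu)$ as
key number $\ell$ of $(u,i)$, and $(\pos(u),\nu)$ as key number $\ell$
of $(u',h_{u'}(\nu))$. The link joins these two tokens. The {\em target}
of a prescribed key is the node whose position it contains. We prescribe
keys as follows.

\begin{enumerate}
\item In every subtree of rank $\ell+1$, link each token $i$ of the hub
at level $\ell$ to the hub of the branch $i$.
\item Call the token $0$ of the hub of $G_0$ {\em leading}. For
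$r=L-1,\ldots,0$ and every multiple $s<2^L$ of $2^{r+1}$, link the
leading token of $G_s$ at level $L+r$ to the hub of $G_{s+2^r}$. The
token so reached is the leading token of $G_{s+2^r}$.
\item If a token $(u,i)$ of the hub of a subtree of rank $\ell$ still
has no prescribed key number $\ell$, prescribe one. Its nonce is uniform
in $h_u^{-1}(i)$, and its target is a fresh {\em dummy} node, which has
a uniform position and no content.
\end{enumerate}

The {\em team} of a prescribed key number $\ell$ is the connected
component of its token under the links of level less than $\ell$. The
team of a key number $\ell+1$ is the union of two teams of keys number
$\ell$, joined by a link of level $\ell$. By induction, distinct
prescribed keys with the same number have disjoint teams. We draw all
shares uniformly, subject to the condition that each prescribed key
number $\ell$ is the sum of the shares number $\ell$ over its team.

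For a set $S$ of non-dummy nodes, $x_S$ is the sum over $u\in S$ of the
input that has the hash function and shares of $u$ in the block
$\pos(u)$ and is zero elsewhere. Let $y_j$ be
$x_{G_0\cup\cdots\cup G_{j-1}}$ with the position of the hub of $G_0$ in
the header. The hard instance is $x=y_{2^L}$.

A set $S$ {\em exposes} a node $u\notin S$ if $u$ is the target of a
prescribed key whose team lies in $S$. Any proper subset of the shares
of a key is uniform. Hence, if $u$ is neither in $S$ nor exposed by $S$,
then $\pos(u)$ is independent of $x_S$.

The {\em top keys} of a tree of rank $\ell$ are the $K$ prescribed keys
number $\ell$ of its hub. A {\em standard} tree of rank $\ell$ is
obtained by applying the construction to this tree alone, omitting item
2, so that its top keys have dummy targets.

\section{Results}\label{results-sec}

The upper bounds come directly from the definitions. The algorithms use
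polynomially many processors and cells, and words of polylogarithmic
length.

\begin{proposition}[upper bounds]\label{upper-prop}
An EROW machine computes $\List_m$ in $O(\log m)$ steps. A strict EREW
machine computes $\Meet_L$ in $O(L)$ steps.
\end{proposition}

The lemmas below concern a fixed deterministic $T$-step EROW machine.
The first expresses the effect of owner write.

\begin{lemma}[cones]\label{cone-lemma}
$(1)$ If $z'$ agrees with $z$ on $\Cone_z(o,t)$, then $(o,t)$ has the
same state and the same cone on $z'$ as on $z$. In particular, the cone
on $z$ of a point active on $z$ meets $\supp(z)$.

\noindent $(2)$ If $\Cone_z(o,t)$ meets $\supp(z)$, then so does
$\Cone_z(o,t)\cap\Cone_\zero(o,t)$.
\end{lemma}

The second uses the fact that reads are exclusive on {\em all} inputs.
Its proof combines a count of pairwise conflicts, in the manner of
\cite{CDR86}, with a maximal disjoint family, as in the bound on
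certificates in \cite{Nisan91}.

\begin{lemma}[guards]\label{guard-lemma}
For every cell $c$ and step $t$ there is a set $\Gamma(c,t)$ of at most
$2^{2T+1}$ blocks with the following property. If $p$ reads $c$ at step
$t$ on $z$, and $\Cone_z(p,t-1)$ meets $\supp(z)$, then $\Gamma(c,t)$
meets $\supp(z)$.
\end{lemma}

These two lemmas suffice when each processor owns one cell.

\begin{theorem}[one cell]\label{one-thm}
For large $m$, a randomised EROW$_1$ machine computing $\List_m$ takes
more than $m/4$ steps. Thus a total Boolean function has EREW time
$O(\log\log n)$ and EROW$_1$ time $\Theta(\log n)$.
\end{theorem}

By proposition \ref{upper-prop}, this function is easy when a processor
owns many cells. To treat that model, we record the blocks that a
processor singles out through its choice of addresses.

\begin{definition}[naming]
For a cell $c$, let $\Near(c)$ be the union of
$\Cone_\zero(\own(c),T)$, the sets $\Gamma(c,t)$ for $t\leq T$, and the
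sets $\Cone_\zero(p,T)$ for the processors $p$ that read $c$ on $\zero$.

A point $(p,t)$ active on $z$ {\em names} the blocks of
$\Cone_\zero(p,T)$, and those of $\Near(c)$ for every cell $c$ that $p$
writes at step $t$ or reads at step $t+1$, on $z$ or on $\zero$.

The input $z$ {\em names by time} $t$ the blocks named by its active
points of time at most $t$, and those of $\Near(c)$ for every input cell
$c$ in a block of $\supp(z)$. We omit the time when it is $T$.
\end{definition}

We have $|\Near(c)|\leq 2^T+T2^{2T+1}+T2^T\leq2^{4T}$. What an active
point names is determined by the point and its state.

\begin{definition}[contact]
A cell $c$ is {\em marked} on $z$ before step $t$ if it is an input cell
in a block of $\supp(z)$, or if for some $s<t$ the point $(\own(c),s)$
is active on $z$ and $\own(c)$ writes $c$ at step $s$ on $z$ or on
$\zero$.

A {\em contact} from $z$ to $z'$ at the point $(p,t)$ is a triple
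$(p,t,c)$ such that $(p,t-1)$ is active on $z$, $p$ reads $c$ at step
$t$ on $z$ or on $\zero$, and $c$ is marked on $z'$ before step $t$.
\end{definition}

\begin{lemma}[mutual naming]\label{mutual-lemma}
If $(p,t,c)$ is a contact from $z$ to $z'$, then $\Near(c)$ meets both
$\supp(z)$ and $\supp(z')$, and both $z$ and $z'$ name all of $\Near(c)$
by time $t-1$.
\end{lemma}

Under exclusive read, a change in the input spreads at a bounded
exponential rate (cf.\ \cite{BKK94}). We need this in a weighted form. A
{\em succession} is a relation on points in which each point has
successors at later times only, and at most $7$ at any one time. A point
counts among its own descendants.

\begin{lemma}[spreading]\label{spread-lemma}
$(1)$ In a succession, the descendants of a set $X$ weigh at most
$2w(X)$. The points that descend from a point of $X$ lying more than $L$
steps earlier weigh at most $2^{-5L}w(X)$.

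\noindent $(2)$ The points active on $z$ weigh at most the number of
$1$'s in $z$.
\end{lemma}

Suppose $z=z_1+\cdots+z_r$. A point is {\em regular} for this
decomposition if, for some $i$, it has the same state on $z$ as on $z_i$
and is active on no $z_j$ with $j\neq i$. All irregularity originates in
contacts.

\begin{lemma}[superposition]\label{super-lemma}
Let $z_1,\ldots,z_r$ have disjoint supports, and let $X$ be the set of
points at which there is a contact from some $z_i$ to some $z_j$,
$j\neq i$.

\noindent $(1)$ If $X$ has no point of time at most $t$, then all points
of time at most $t$ are regular.

\noindent $(2)$ If no point is active on three of the $z_i$, then the
irregular points weigh at most $2w(X)$.
\end{lemma}

We now turn to $\Meet_L$. For a tree $G$ of positive rank, let $\Irr(G)$
be the set of irregular points for the decomposition of $x_G$ into the
inputs of its $K+1$ parts. Let $Y_\ell=\E\,w(\Irr(G))$ for a standard
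tree $G$ of rank $\ell$. The main lemma says that each exchange costs a
factor of about $2^{-L}$ in weight, which corresponds to $\Omega(L)$
steps.

\begin{lemma}[decay]\label{decay-lemma}
If $L$ is large, $T\leq L^2/10$, and $1\leq\ell<L$, then
$Y_{\ell+1}\leq 20\cdot2^{-L}\,Y_\ell+2^{-4L^2}$.
\end{lemma}

\begin{theorem}[many cells]\label{many-thm}
For large $L$, a randomised EROW machine computing $\Meet_L$ takes more
than $L^2/10$ steps. Thus a total Boolean function has strict EREW time
$O(\sqrt{\log n})$ and EROW time $\Theta(\log n)$.
\end{theorem}

For strict machines the exponent $2$ in this separation is exact.

\begin{theorem}[simulation]\label{sim-thm}
A total Boolean function computed by a strict EREW machine in $T$ steps
is computed by an EROW machine in $O(T^2)$ steps.
\end{theorem}

\section{Conclusion}

We have shown that Nisan's simulation of exclusive write by owner write
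has no counterpart under exclusive read, however many cells a processor
may own. The earlier separations on total functions that we know of
concern the way cells are {\em read}. Fich and Wigderson \cite{FW90}
separated CROW from EROW$_1$, and Nisan and Bar-Yossef \cite{NB97}
separated CREW from EREW, in both cases by $O(\log\log n)$ against
$\Omega(\sqrt{\log n})$. Their fast algorithms use concurrent read, so
they do not compare the two ways of writing. Theorem \ref{one-thm} also
widens the first of these gaps, for another function, to the largest
possible lower bound. Theorem \ref{many-thm} applies in particular to
the owner-read owner-write machines of Rossmanith \cite{R91}.

We have not determined the largest gap between EROW machines and EREW
machines that are not strict. It is at least quadratic, and we do not
know whether it is polynomial.

\appendix

\section{Proofs}

\subsection{Proof of proposition \ref{upper-prop}}

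For $\List_m$, assign a processor to each block, and collect the block
in $O(\log m)$ steps with the help of auxiliary processors. If $(i,v)$
has {\sf succ} $=v'$, its processor writes in a cell $(i,v,v')$ that it
owns. If $(i+1,v')$ has {\sf pred} $=v$, its processor reads that cell.
The same is done in the opposite direction with other cells. Every
processor now knows which block, if any, follows its own. This relation
consists of disjoint paths of length at most $m$, so a block is the
$2^j$-th follower of at most one block. Pointer jumping therefore brings
the last block of each path to the first in $O(\log m)$ steps, with
exclusive reads.

For $\Meet_L$, assign a processor to each token. In $O(L)$ steps it
collects its shares and receives a copy of $h_v$ through a binary tree.
In round $\ell$ it runs the program of section \ref{intro-sec} with its
key number $\ell$, sending its vector and using cells reserved for that
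round. It finds a message exactly when it meets a token, and it halts
otherwise. At the end, a surviving token $(v,0)$ writes its answer in a
cell reserved for $v$. Processor $1$ reads the cell designated by the
header, and answers $0$ if it is empty. \qed

\subsection{Proof of lemma \ref{cone-lemma}}

$(1)$ We use induction on $t$. The state at time $t-1$ determines the
cell $c$ read at step $t$, and the state of $(\own(c),t-1)$ determines
the content of $c$. For the last assertion take $z'=\zero$.

\medskip\noindent $(2)$ Let $z'$ agree with $z$ on $\Cone_z(o,t)$ and be
zero elsewhere. If the intersection misses $\supp(z)$, then $z'$ agrees
with $\zero$ on $\Cone_\zero(o,t)$. By $(1)$,
$\Cone_z(o,t)=\Cone_{z'}(o,t)=\Cone_\zero(o,t)$. So $\Cone_z(o,t)$
misses $\supp(z)$. \qed

\subsection{Proof of lemma \ref{guard-lemma}}

Call $z\neq\zero$ a {\em witness} if some $p$ reads $c$ at step $t$ on
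$z$ and $\supp(z)\subseteq\Cone_z(p,t-1)$. Take a maximal family
$z_1,\ldots,z_r$ of witnesses with disjoint supports, with readers $p_i$
and cones $C_i$. Let $\Gamma(c,t)$ be the union of their supports. An
input as in the statement becomes a witness when it is set to zero
outside $\Cone_z(p,t-1)$. By maximality, its support meets
$\Gamma(c,t)$.

Suppose $i\neq j$, $C_i$ misses $\supp(z_j)$, and $C_j$ misses
$\supp(z_i)$. By lemma \ref{cone-lemma}, on $z_i+z_j$ both $p_i$ and
$p_j$ read $c$ at step $t$, and their cones at time $t-1$ are $C_i$ and
$C_j$. These cones differ, so $p_i\neq p_j$, contrary to exclusive read.
Thus, for each pair, one of the two cones meets the other support. A
cone meets fewer than $2^T$ other supports, whence
$r(r-1)/2\leq r(2^T-1)$ and $r\leq2^{T+1}$. Each support has at most
$2^T$ blocks. \qed

\subsection{Proof of theorem \ref{one-thm}}

By averaging, it suffices to give a distribution on which every
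deterministic EROW$_1$ machine with $T\leq m/4$ is correct with
probability at most $1/2+o(1)$. Draw non-zero strings $v_1,\ldots,v_m$
uniformly and independently, and let $\beta_i=(i,v_i)$. The input $x_i$
is zero outside $\beta_i$. In $\beta_i$ it has {\sf pred} $=v_{i-1}$ and
{\sf succ} $=v_{i+1}$, where $v_{-1}=v_{m+1}=0$, and its data bit is $0$
for $i<m$ and uniform for $i=m$. Put $x_{\leq t}=x_0+\cdots+x_t$ and
$x=x_{\leq m}$.

Let $b=2m+1$. On a given input, let $n_t$ be the number of processors
whose cone at time $t$ contains a given block. Each of them owns at most
one cell, which has at most one reader at the next step. Hence
$n_{t+1}\leq2n_t+b$ and $n_t\leq b(2^t-1)$. It follows that, for every
block $\beta$, the set
\[
R(\beta)=\{(c,t)\mid \beta\in\Cone_\zero(\own(c),t-1)\}
\]
has at most $Tb2^T$ elements. Consider the following events.

\begin{enumerate}
\item For some $i\geq1$, $j\neq i$, and $(c,t)\in R(\beta_j)$, we have
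$\beta_i\in\Gamma(c,t)$. Since $v_i$ is independent of $v_j$, the
probability is at most $m^2Tb2^{3T+1}/M$.
\item For some $t<T$ and $j\geq t+2$, on the input $x_{\leq t}$, a
processor whose cone at time $t$ meets the support reads at step $t+1$ a
cell $c$ with $(c,t+1)\in R(\beta_j)$. There are at most $Tb2^T$ such
processors for each $t$, a pair $(c,t+1)$ lies in at most $2^T$ sets
$R(\beta)$, and $v_j$ is independent of $x_{\leq t}$. So the probability
is at most $mT^2b2^{2T}/M$.
\item $\beta_m\in\Cone_\zero(1,T)$. The probability is at most $2^T/M$.
\end{enumerate}

The three probabilities are $o(1)$. Suppose that none of the events
occurs, and let $J(o,t)=\{i\mid\beta_i\in\Cone_x(o,t)\}$. We claim that
$|J(o,t)|\leq1$ or $J(o,t)\subseteq\{0,\ldots,t\}$.

Let $(p,t+1)$ be an earliest counterexample. Then $p$ reads a cell $c$
at step $t+1$, and $J(p,t+1)$ is the union of $J_1=J(p,t)$ and
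$J_2=J(\own(c),t)$. Both satisfy the claim at time $t$, so neither
contains the other. By lemma \ref{cone-lemma}(2), there is $j\in J_2$
with $(c,t+1)\in R(\beta_j)$.

If $J_1=\{i\}$ with $i\geq1$, then $j\neq i$, and $(p,t)$ has the same
state and cone on $x_i$ as on $x$. Lemma \ref{guard-lemma} gives
$\beta_i\in\Gamma(c,t+1)$, which is event 1. Otherwise
$J_1\subseteq\{0,\ldots,t\}$, and therefore $J_2=\{j\}$ with
$j\geq t+2$. Now $(p,t)$ has the same state and cone on $x_{\leq t}$ as
on $x$, which gives event 2. This proves the claim.

If $m\in J(1,T)$, then $J(1,T)=\{m\}$ because $m>T$, and lemma
\ref{cone-lemma}(2) gives event 3. So the cone of $(1,T)$ misses
$\beta_m$. The output is then the same for both values of the data bit
of $\beta_m$, and this bit is $\List_m(x)$. \qed

\subsection{Proof of lemma \ref{mutual-lemma}}

The point $(p,t-1)$ names $\Near(c)$ on $z$. The input cell or the point
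responsible for the marking makes $z'$ name $\Near(c)$ by time $t-1$.

The set $\Cone_\zero(\own(c),T)$ meets $\supp(z')$. This is immediate
for an input cell, and follows from lemma \ref{cone-lemma} otherwise. If
$p$ reads $c$ on $z$, then $\Gamma(c,t)$ meets $\supp(z)$ by lemma
\ref{guard-lemma}. If $p$ reads $c$ on $\zero$, then $\Near(c)$ contains
$\Cone_\zero(p,T)$, which meets $\supp(z)$ by lemma \ref{cone-lemma}.
\qed

\subsection{Proof of lemma \ref{spread-lemma}}\label{spread-proof}

$(1)$ By induction on $j$, a point has at most $8^j$ descendants $j$
steps later. They weigh at most $32^{-j}$ times as much as the point.
Sum over $j\geq0$, or over $j>L$.

\medskip\noindent $(2)$ Given inputs $z$ and $z'$, define the {\em
$(z,z')$-succession} as follows. The successors of $(q,s)$ are
$(q,s+1)$, and the points $(p,t)$ with $t>s$ such that $p$ reads at step
$t$ on $z$ a cell that $q$ writes at step $s$ on $z$ or on $z'$. By
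exclusive read there are at most $3$ at any time.

Say that a point {\em differs} if its states on $z$ and $z'$ differ.
Then:
\begin{quote}
$(*)$ A differing point $(p,t)$ has a differing predecessor, or $p$
reads at step $t$, on both inputs, an input cell on which they disagree.
\end{quote}
Indeed, if $(p,t-1)$ does not differ, then $p$ reads the same cell on
both inputs and finds different contents. If this is not an input cell,
its owner has treated it differently at some earlier step.

Apply $(*)$ to the $(\zero,z)$-succession. Every point active on $z$
descends from a point that reads, on $\zero$, an input cell where $z$
has a $1$. The readers of one cell weigh at most $1/255$, and we
conclude by $(1)$. \qed

\subsection{Proof of lemma \ref{super-lemma}}

Let the predecessors of $(p,t)$ be $(p,t-1)$ and the points $(q,s)$,
$s<t$, such that the cell read by $p$ at step $t$ on $z$ is written by
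$q$ at step $s$ on one of $z,\zero,z_1,\ldots,z_r$. We show that a point
$(p,t)\notin X$, $t\geq1$, whose predecessors are regular is regular.
Points of time $0$ are regular, so every irregular point then descends
from $X$, and this gives $(1)$. Under the hypothesis of $(2)$, a
processor writes at most four distinct cells at a given step on these
inputs. The relation is then a succession, and lemma \ref{spread-lemma}
gives $(2)$.

Let $c$ be the cell read by $p$ at step $t$ on $z$. If there is none,
the statements about $c$ below are void. Markings and contents refer to
the moment of this read.

\Item{(a) The cell $c$ is marked on at most one $z_i$.}
For an input cell this holds because the supports are disjoint.
Otherwise, suppose its owner $q$ marks it on two of the inputs, at steps
$s\leq s'$. Then $(q,s')$ is a predecessor which is active on both, and
so is irregular.

\Item{(b) A cell not marked on $z_j$ has the same content on $z_j$ as on
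$\zero$.} This follows from the definition of marking.

\Item{(c) If $c$ is marked on no $z_j$ with $j\neq i$, then it has the
same content on $z$ as on $z_i$.}
This is clear for an input cell. Otherwise let its owner $q$ write it at
a step $s<t$, on $z$ or on $z_i$. Then $(q,s)$ is regular. If it were
active on $z_j$ for some $j\neq i$, it would behave on $z$ as on $z_j$,
and on $z_i$ as on $\zero$, so $c$ would be marked on $z_j$. Hence
$(q,s)$ has the same state on $z$ and $z_i$, and makes the same write.

\medskip
Suppose $(p,t-1)$ is active on $z_i$. It is regular, so $p$ reads $c$ on
$z_i$, and on the other $z_j$ it reads the same cell as on $\zero$.
Since $(p,t)\notin X$, neither cell is marked on any $z_j$, $j\neq i$.
By (b) and (c), $(p,t)$ is regular. If instead $(p,t-1)$ is active on no
$z_i$, then $p$ reads $c$ on all the inputs. By (a) we can choose $i$
such that $c$ is marked on no other $z_j$, and we conclude in the same
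way. \qed

\subsection{Properties of the random instances}\label{random-sec}

From now on $L$ is large and $T\leq L^2/10$. As a random object, a tree
of rank $\ell$ consists of the positions, hash functions, and shares of
its nodes, and its prescribed keys of number at most $\ell$.

Let $G$ be a standard tree of rank $\ell+1$, with $\ell\geq1$. Choose a
branch uniformly, and let $(A,B)$ be the trunk and this branch, in
either fixed order. Their hubs are joined by a link. Let $\nu$ be its
nonce, and let $i_A$ and $i_B$ be the indices of its two tokens.

We define a variant $B'$ of $B$ in which this link is forgotten. Let $C$
be the branch $i_B$ of $B$, and let $\tau$ be the token of the hub of
$C$ that is linked to the hub of $B$. Replace the top key $i_B$ of $B$
by a fresh one with a dummy target, drawn as in item 3 of section
\ref{instances-sec}. Adjust the share number $\ell$ of $\tau$ to the new
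key, and redraw the higher shares of $\tau$ uniformly. This changes one
block of $C$. We call the resulting trees $C'$ and $B'$.

\begin{lemma}\label{symmetry-lemma}
$(1)$ Every subtree of a standard tree, or of some $G_s$, has the
standard distribution, if the targets of its top keys are regarded as
dummies.

\noindent $(2)$ The index $i_A$ is uniform and independent of $A$.

\noindent $(3)$ The tree $B'$ is standard. Given the position of the hub
of $B$, the nonce $\nu$ is uniform and $B'$ is independent of $(A,i_A)$.
\end{lemma}

\noindent{\sc Proof.} Consider a link from $(u,i)$ to $u'$, where $i$ is
independent of $h_u$. Because of the offset $g$ in $h_u$, its nonce is
uniform, and it is independent of $h_{u'}$. Hence the index reached in
$u'$ is uniform and independent of $h_{u'}$. Given this index and
$h_{u'}$, the nonce is uniform in the preimage of the index, exactly as
for a dummy target. This applies to the links of item 1 and, by
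induction, to those of item 2.

So, given the hash function of a hub, the top keys are independent and
have their standard distribution, whichever of them come from links. In
a subtree of rank $\ell$, the shares of number greater than $\ell$ are
uniform, because the team of a key of such a number is not contained in
the subtree. This proves $(1)$. It also proves $(2)$ when $A$ is the
branch. When $A$ is the trunk, $i_A$ is the index of the chosen branch.

For $(3)$, since the branch is uniform, $\nu$ is uniform and independent
of the hash functions of the two hubs and of all positions. The pair
$(A,i_A)$ and the tree $B$ are therefore coupled only through the
position of the hub of $B$, the top key $i_B$ of $B$, and the condition
on the shares number $\ell+1$ of the team containing the link. The
passage to $B'$ removes the last two couplings and, for every value of
$i_B$, leaves a standard tree. \qed

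\medskip
Call a tree {\em clean} if the positions of its nodes and of the targets
of its keys are distinct and if, among these nodes, each subtree $S$ has
an input $x_S$ that names only nodes in $S$ or exposed by $S$.

There are $2^{3L^2+O(L)}$ nodes in the whole construction, dummies
included. So $Z=2^{4L^2}$ bounds the number of subtrees, and also the
total number of bits in the header and the blocks of all nodes. By lemma
\ref{spread-lemma}, the active points of an input $x_S$ or $y_j$ weigh
at most $Z$, and so there are at most $2^{8T}Z$ of them. Each names at
most $5\cdot2^{4T}$ blocks. The input therefore names at most
$6\cdot2^{12T}Z\leq2^{6L^2}$ blocks, and it names a node whose position
is independent of it with probability at most
\begin{equation}\label{guess-eq}
2^{6L^2-m}=2^{-24L^2}.
\end{equation}
By a union bound, a standard tree is clean except with probability
$2^{-15L^2}$. An irregular point is active on the whole tree or on a
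part, so $w(\Irr(G))\leq2Z$ in all cases.

\subsection{Proof of lemma \ref{decay-lemma}}

We keep the notation $G,A,B,B',C,C'$ of section \ref{random-sec}. Call a
quantity {\em negligible} if it is $O(2^{-5L^2})$.

Suppose $G$ is clean. A branch then names no node of another branch. By
lemma \ref{mutual-lemma}, there is no contact between two branches. No
point $(p,t)$ is active on two branches either, since both would name
$\Cone_\zero(p,T)$, which would meet both. So lemma \ref{super-lemma}(2)
applies, and all contacts are between the trunk and a branch.

Let $X$ be the set of points of contact from $x_A$ to $x_B$. We shall
prove, for both orders of $(A,B)$, that
\begin{equation}\label{goal-eq}
\E\,w(X)\leq 5\cdot2^{-L}\,Y_\ell/K+\mbox{negligible}.
\end{equation}
Multiplying by $K$ branches, two orders, and the factor $2$ of lemma
\ref{super-lemma} then gives the lemma.

We always have $w(X)\leq Z$. At a negligible cost, we therefore count
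contacts only in the outcomes where $G$ and $B'$ are clean and $x_{B'}$
does not name the hub of $A$. For the last condition we use lemma
\ref{symmetry-lemma}(3) and (\ref{guess-eq}). In these outcomes we bound
$w(X)$ by non-negative random variables, whose expectations we then take
over all outcomes.

\Item{Probes.}
Let $(p,t,c)$ be a contact from $x_A$ to $x_B$. The only nodes that lie
in or are exposed by both $A$ and $B$ are their two hubs. By lemma
\ref{mutual-lemma},
\begin{equation}\label{hubs-eq}
\Near(c)\mbox{ contains the hubs of $A$ and $B$, and no other node.}
\end{equation}
For an index $i$, an {\em $i$-probe} is a triple $(p,t,c)$ such that
$(p,t-1)$ is active on $x_A$, $p$ reads $c$ at step $t$ on $x_A$ or on
$\zero$, and $\Near(c)$ contains the target of the top key $i$ of $A$
but that of no other top key of $A$. Its weight is $256^{-t}$. Let $P$
be the set of $i_A$-probes. By (\ref{hubs-eq}), every contact is in $P$.

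The sets of $i$-probes depend on $A$ only. They are disjoint and
together weigh at most $Z$. No part of $A$ exposes the target of a top
key of $A$. So if $A$ is clean, the point $(p,t-1)$ of a probe lies in
$\Irr(A)$: otherwise it would have the same active state on a part, and
would name the same blocks there. A point gives rise to at most two
probes, each $256$ times lighter than itself. By lemma
\ref{symmetry-lemma}(2),
\begin{equation}\label{probe-eq}
\E\,w(P)\leq Y_\ell/K+\mbox{negligible}.
\end{equation}

\Item{Tracing a contact backwards.}
Let again $(p,t,c)$ be a contact. The cell $c$ is not an input cell, as
a part of $B$ would then name the hub of $A$. So $c$ is marked on $x_B$
by a point $(q_0,s_0)$, with $q_0=\own(c)$ and $s_0<t$. This point names
the hub of $A$, so its state on $x_{B'}$ is different.

Starting from $(q_0,s_0)$, follow differing predecessors in the
$(x_{B'},x_B)$-succession, using $(*)$ of section \ref{spread-proof}.
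Stop at the first point $(q,s)$ with $s\leq t-1-L$. If no such point is
reached, the chain ends with the read of an input cell in a block of
$C$. Call the contact {\em long} if the chain stops at a point of
$\Irr(B)\cup\Irr(B')$, and {\em short} otherwise.

\Item{Long contacts.}
Extend the $(x_{B'},x_B)$-succession as follows. A point is also
succeeded by the later points that read, on $x_A$ or on $\zero$, a cell
which it writes on $x_B$ or on $\zero$. This adds at most four
successors at any time, so the result is a succession. In it, the point
of a long contact descends from a point of $\Irr(B)\cup\Irr(B')$ lying
more than $L$ steps earlier. By lemmas \ref{spread-lemma} and
\ref{symmetry-lemma}, the points of long contacts have expected weight
at most
\begin{equation}\label{long-eq}
2\cdot2^{-5L}\,Y_\ell\leq2^{-L}\,Y_\ell/K .
\end{equation}

\Item{Short contacts.}
Say that a vertex $e$ has {\em tag} $i$ if $\Cone_\zero(e)$ meets the
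branch $i$ of $B'$ and no other branch of $B'$. Let $I(e)$ be the set of
tags of the vertices reachable from $e$ by at most $L$ edges of
$D_{x_{B'}}$. It depends on $B'$ only, and $|I(e)|\leq2^{L+1}$.

The chain of a short contact lies on a path of $D_{x_{B'}}$ starting at
$(q_0,t-1)$. We claim that this path reaches a vertex with tag $i_B$
within $L$ edges. If the chain ends with the read of an input cell of
$C$, that cell gives such a vertex. Otherwise it stops at a differing
point $(q,s)$ which is regular for both $B$ and $B'$. These trees have
the same parts except for $C$ and $C'$, so $(q,s)$ is active on $x_C$ or
on $x_{C'}$. By lemma \ref{cone-lemma}, $\Cone_\zero(q,s)$ meets $C$.
Moreover $\Cone_\zero(q,T)$ is named by $x_C$ or $x_{C'}$, and so meets
no other branch. Hence the vertex $(q,t-1-L)$, which is on the path, has
tag $i_B$.

A vertex reachable from $(q_0,t-1)$ in $D_\zero$ has its cone on $\zero$
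inside $\Near(c)$, so by (\ref{hubs-eq}) it has no tag. The path must
therefore use an edge outside $D_\zero$ before reaching the tag. Let $e$
be the source of the first such edge. At $e$ the reads on $x_{B'}$ and
on $\zero$ are different, so $e$ is active on $x_{B'}$.

Say that a triple $(p,t,c)$ {\em sees} $e$ if $e$ is reachable from
$(\own(c),t-1)$ by at most $L$ edges of $D_\zero$. A triple sees at most
$2^{L+1}$ vertices. Let $h$ be the hash function of the hub of $B$, so
that $i_B=h(\nu)$. We have shown that every short contact is an element
of $P$ that sees a point $e$ which is active on $x_{B'}$ and satisfies
$h(\nu)\in I(e)$.

\Item{Averaging over the hash function.}
The remaining step is the second moment computation of the leftover hash
lemma \cite{ILL89}. Condition on the position of the hub of $B$. For a
point $e$ and a nonce $\xi$, define the numbers
\[
\mu_e(\xi)=\E\big[\,\mathbf{1}_{\nu=\xi}\cdot
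   w(\{\pi\in P\mid \pi\mbox{ sees }e\})\,\big],
\qquad \mu_e=\sum_\xi\mu_e(\xi).
\]
Then $\sum_e\mu_e\leq2^{L+1}\,\E\,w(P)$. Since $\nu$ is uniform and
$w(P)\leq Z$, we also have $\sum_e\mu_e(\xi)\leq2^{L+1}Z/(K2^m)$ for
every $\xi$. Put
\[
\delta_{e,i}=\sum_{\xi\in h^{-1}(i)}\mu_e(\xi)-\mu_e/K .
\]
Distinct nonces collide with probability at most $1/K$, so expanding the
squares gives $\E\sum_i\delta_{e,i}^2\leq\sum_\xi\mu_e(\xi)^2$.
Therefore
\begin{equation}\label{var-eq}
\E\sum_{e,i}\delta_{e,i}^2
 \leq\sum_\xi\Big(\sum_e\mu_e(\xi)\Big)^2
 \leq\frac{2^{2L+2}Z^2}{K2^m}.
\end{equation}

The pair $(P,\nu)$ is a function of $(A,i_A)$, which is independent of
$B'$ by lemma \ref{symmetry-lemma}(3). So, with $e$ ranging over the
points active on $x_{B'}$, the expected weight of the short contacts is
at most
\[
\E\sum_{e}\ \sum_{i\in I(e)}(\mu_e/K+\delta_{e,i})
\ \leq\ \frac{2^{2L+2}}{K}\,\E\,w(P)+\E\sum_{e,i}|\delta_{e,i}| .
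\]
The last sum has at most $2^{8T}ZK$ terms. By the Cauchy--Schwarz
inequality and (\ref{var-eq}), its expectation is at most
$(2^{8T+2L+2-m}Z^3)^{1/2}\leq2^{-8L^2}$. We remove the conditioning and
use (\ref{probe-eq}) and $K=2^{3L}$. The short contacts then have
expected weight at most $4\cdot2^{-L}\,Y_\ell/K$ plus a negligible term.
Together with (\ref{long-eq}), this proves (\ref{goal-eq}). \qed

\subsection{Proof of theorem \ref{many-thm}}

By averaging, it suffices to show that a deterministic EROW machine with
$T\leq L^2/10$ is correct on the random instance $x$ with probability at
most $1/2+o(1)$.

By lemma \ref{spread-lemma}(2), $Y_1\leq2(K+1)b=2^{O(L)}$. Lemma
\ref{decay-lemma} then gives $Y_L\leq2^{-L^2+O(L)}$. Every point weighs
at least $2^{-8T}\geq2^{-0.8L^2}$. By Markov's inequality, with
probability $1-o(1)$ all the $2^L$ sets $\Irr(G_s)$ are empty.

A link of level $L+r$ from $G_s$ to $G_{s+2^r}$ prescribes at $G_s$ a
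key whose team meets each of $G_s,\ldots,G_{s+2^r-1}$. So the input
$y_j$ is independent of the position of any given node of $G_{j+1}$. By
(\ref{guess-eq}) and a union bound, with probability $1-o(1)$ the
following also hold:
\begin{enumerate}
\item all positions are distinct, and $\Cone_\zero(1,T)$ contains no
node;
\item for every $j$, the input $y_j$ names no node of $G_{j+1}$;
\item for every $s$, no part of $G_s$ names a node of another tree
$G_{s'}$.
\end{enumerate}
Assume all this. Since $\Irr(G_s)$ is empty, whatever $x_{G_s}$ names is
named by one of its parts. So $x_{G_s}$ names no node of another tree.

We claim that, for every $j<2^L$, all points of time at most $j$ are
regular for the decomposition $y_{j+1}=y_j+x_{G_j}$. This is clear for
$j=0$. If it holds for $j$, then whatever $y_{j+1}$ names by time $j$ is
named by $y_j$ or by $x_{G_j}$, and so is not a node of $G_{j+1}$. By
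lemma \ref{mutual-lemma}, there is no contact between $y_{j+1}$ and
$x_{G_{j+1}}$, in either direction, at a time $t\leq j+1$. Lemma
\ref{super-lemma}(1) gives the claim for $j+1$.

Take $j=2^L-1$, which exceeds $T$. The point $(1,T)$ is regular, and by
item 1 it is not active on $x_{G_j}$. Hence the machine gives the same
output on $x$ as on $y_j$.

It remains to evaluate the function. Positions are distinct, so by
induction on $\ell$, a token with a prescribed key number $\ell$ is
alive before round $\ell$ and holds the sum of the vectors of shares of
the team of that key. In particular, the two tokens of every link meet.
The leading token of $G_0$ thus survives, and $\Meet_L(x)$ is the first
bit of the sum of the shares number $2L$ over its connected component.
No condition was imposed on these shares, and one of them belongs to
$G_j$. This bit is therefore uniform and independent of $y_j$, so the
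output on $y_j$ equals it with probability $1/2$. \qed

\subsection{Proof of theorem \ref{sim-thm}}

\Item{Certificates.}
Call a point {\em live} if its processor has not read an empty cell by
that time. The {\em variables} are the input bits, together with one
formal variable of constant value for each processor. We attach to a
live point a {\em certificate}, which is a set of variables with their
values. At time $0$ it consists of the formal variable of the processor.
Reading an input cell adds that bit. Reading another cell adds the
certificate of the point that wrote it.

The machine is strict and its writes are exclusive. So, by induction, on
every input that agrees with the certificate, the point is live and has
the same state. A certificate at time $t$ has at most $2^t$ variables.
If $n_t$ live points of time $t$ have a given variable in their
certificate, then exclusive read gives
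$n_t\leq n_{t-1}+\sum_{s<t}n_s+1$. Hence $n_t\leq3^t$.

For a cell $c$ and a step $t$, fix an input on which $c$ is written and
an input on which it is read at step $t$, when these exist. Let $Q(c,t)$
consist of the variables in the certificate of that writer and in the
certificate at time $t-1$ of that reader, together with $c$ itself if it
is an input cell. On any input, the certificate of a writer of $c$ meets
$Q(c,t)$. Otherwise it would belong to a processor other than the fixed
writer, and an input satisfying both certificates would cause a write
conflict. Likewise, the certificate at time $t-1$ of a reader of $c$ at
step $t$ meets $Q(c,t)$.

\Item{Rounds.}
We use an {\em agent} for each processor, each variable, and each pair
$(c,t)$. In a {\em round}, an agent sends messages to at most
$F=2^{O(T)}$ agents and listens to at most $F$ agents. A message is
delivered if its receiver listens to its sender.

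An EROW machine performs a round in $O(T)$ steps. Each agent copies its
state to $F^2$ helpers. The helper $j$ of a sender $u$ writes the $j$-th
message, addressed to $u'$, in a fresh cell $(u,j,u')$ that it owns. The
helper $(k,j)$ of $u'$ reads the cell $(u,j,u')$, where $u$ is the
$k$-th agent that $u'$ listens to. The results are collected along a
binary tree.

\Item{Simulation.}
After simulating $t$ steps, the agent of a processor knows its states
and certificates up to time $t$. The agent of a variable knows the live
points of time at most $t$ whose certificate contains it, with their
states and certificates. We simulate step $t+1$ in four rounds.

\begin{enumerate}
\item Each variable sends to $(c,t+1)$ those of its points that have
written $c$ or are about to read it. An input bit $c$ also sends its
value to $(c,t+1)$. The agent $(c,t+1)$ listens to $Q(c,t+1)$, and so
learns the reader of $c$, its content, and its writer, if any.
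\item It sends this information to $Q(c,t+1)$. Each variable listens to
the agents it has just addressed.
\item The variables forward the information to the reader and the
writer, which listen to the variables of their certificates. Both now
know whether the new point of the reader is live and, if so, its state
and certificate.
\item Each processor reports its new live point, and the new points that
have read one of its writes, to the variables concerned in its
certificates up to time $t$. Each variable listens to the processors of
its points. An input bit that has just been read was already informed in
round 2.
\end{enumerate}

The agent of a halted processor continues to forward messages. The
invariant is thus restored, and the $4T$ rounds take $O(T^2)$ steps.
\qed

\end{document}
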